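\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}

\title[Reinhardt domains: a short proof]{Smooth Reinhardt domains with
non-compact automorphism groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32A07, 32M05}

\begin{document}

\begin{abstract}
We give a short proof of the Fu/Isaev/Krantz classification of smoothly
bounded Reinhardt domains with non-compact automorphism groups. The domain
is recovered from the flow of a single vector field, and the structure theory
of Sunada, Shimizu and Kruzhilin is not needed.
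\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\C^n$, $n\ge2$, be a bounded domain, and give its group
$\Aut(D)$ of holomorphic automorphisms the compact-open topology. When
$\partial D$ is smooth, non-compactness of this group is a severe
restriction. A strongly pseudoconvex $D$ is then equivalent to the ball
\cite{W}, \cite{R}, and weaker hypotheses lead to the weighted homogeneous
models of Bedford and Pinchuk (see \cite{BP} and the survey \cite{IK2}).

This note concerns Reinhardt domains, i.e.\ domains preserved by all the
rotations
\[
R_\theta(z)=(e^{i\theta_1}z_1,\dots,e^{i\theta_n}z_n),\qquad\theta\in\R^n.
\]
For these, Fu, Isaev and Krantz \cite{FIK} found the complete answer, with no
assumption of pseudoconvexity or finite type.

\begin{theorem}
Let $D\subset\C^n$ be a bounded Reinhardt domain with $C^\infty$-smooth
boundary and non-compact automorphism group. Then the coordinates can be
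dilated, permuted and split into non-empty groups $z^1,\dots,z^p$ so that
\begin{equation}\label{form}
D=\Bigl\{|z^1|^2+\sum_{j=2}^p r_j|z^j|^{2m_j}
+\sum_l a_l\,|z^2|^{2l_2}\cdots|z^p|^{2l_p}<1\Bigr\}.
\end{equation}
Here $r_j>0$, $a_l\in\R$, the $m_j$ are positive integers, and
$l=(l_2,\dots,l_p)$ runs over the tuples of non-negative integers that have
at least two non-zero entries and satisfy $\sum_j l_j/m_j=1$.
\end{theorem}

\begin{remark}
We obtain \eqref{form} with $p=n$. Nothing is lost by this: expanding the
norms $|z^j|^2$ rewrites any domain \eqref{form} with groups of one variable.
As observed in \cite{FIK}, the theorem shows that $\partial D$ is
real-analytic, hence of finite type \cite{DF}, which settles the
Greene/Krantz conjecture for bounded Reinhardt domains.
\end{remark}

The proof in \cite{FIK}, on which the finitely smooth version \cite{IK1} also
rests, is the only earlier one known to us. It starts from the normal forms
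of bounded Reinhardt domains and the determination of their automorphism
groups, due to Sunada \cite{Su}, Shimizu \cite{Sh1}, \cite{Sh2} and Kruzhilin
\cite{Kr}. It then shows that the monomial automorphisms form a compact
group, and sifts the normal forms using the theorem that a product of domains
is not biholomorphic to a smoothly bounded domain.

We use none of these results. Our only tools are H.~Cartan's theorems on
automorphism groups and textbook facts on Laurent series and envelopes of
holomorphy. The main point is a compactness criterion
(Proposition~\ref{compact}) that applies to all of $\Aut(D)$ at once, whether
or not it is connected. It produces one vector field whose flow can be
written down, and this flow determines $D$. The theorem on products is
replaced by the uniqueness of the tangent hyperplane at a smooth boundary
point.

Several ideas are borrowed. Decomposing vector fields under the torus,
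comparing dimensions of orbits and passing to the envelope are familiar
devices in the work of Sunada and Shimizu. Affine actions on a bounded
logarithmic image occur in \cite{B} and \cite[Section 2]{FIK}. Property
\eqref{position} below comes from \cite[Lemma 1.3]{FIK}, and our last step,
from weighted homogeneity to a polynomial, is a shortened form of
\cite[Proposition 1.7 and Lemma 1.8]{FIK}. Everything that we need from these
sources is proved here.

\section{Proof of Theorem}

A holomorphic vector field $X$ on a domain is \emph{complete} if every
solution of $\dot z=X(z)$ exists in the domain for all real times. We use the
following classical facts.

\begin{itemize}
\item[(A)] (H.~Cartan; see \cite[Chapters 5 and 9]{N}.) The complete
holomorphic vector fields on a bounded domain $U$ form a finite-dimensional
real vector space. If $q\in U$ and $K\subset U$ is compact, then
$\{F: F(q)\in K\}$ is a compact subset of the topological group $\Aut(U)$.

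\item[(B)] (See \cite[Chapter 1]{JP}.) A holomorphic function on a Reinhardt
domain is the sum of a unique Laurent series, which converges absolutely and
locally uniformly. If the domain meets $\{z_j=0\}$, no negative powers of
$z_j$ occur.

\item[(C)] (See \cite[Theorems 1.11.13 and 1.12.4]{JP}.) The envelope of
holomorphy $\hat D\supset D$ of a Reinhardt domain is a logarithmically
convex Reinhardt domain in $\C^n$. If it meets $\{z_j=0\}$, it contains its
projection to this hyperplane. As for any envelope \cite[Chapter 6]{N},
holomorphic functions on $D$ extend to $\hat D$ without taking new values,
and automorphisms of $D$ extend to automorphisms of $\hat D$.
\end{itemize}

Let $D$ be as in the theorem. If $q\in\partial D$ and $q_j=0$, then the
rotation $z_j\mapsto-z_j$ fixes $q$, and hence also the inner unit normal at
$q$. This normal therefore lies in $\{z_j=0\}$, so $D$ meets $\{z_j=0\}$.
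Thus, after a permutation of coordinates, there is $0\le k\le n$ such that
\begin{equation}\label{position}
\begin{gathered}
D\cap\{z_j=0\}\ne\emptyset\ \text{ for } j\le k,\\
\overline D\ \text{ is a compact subset of } M:=\C^k\times(\C^*)^{n-k},
\end{gathered}
\end{equation}
where $\C^*=\C\setminus\{0\}$. Put $L=\{z\in M: z_1=\dots=z_k=0\}$.

Let $\g$ be the space of complete holomorphic vector fields on $D$. By (B),
each $X\in\g$ has an expansion
\[
X=\sum_{\alpha\in\mathbb Z^n}X_\alpha,\qquad
X_\alpha=z^\alpha\sum_{j=1}^n c_{\alpha j}\,z_j\frac{\partial}{\partial z_j},
\]
in which every $X_\alpha$ is holomorphic on $M$. The fields
$R_\theta^*X=\sum_\alpha e^{i\alpha\cdot\theta}X_\alpha$ lie in $\g$. By (A),
so do their averages over $\theta\in[0,2\pi]^n$ with the real weights $1$ and
$2\cos(\alpha\cdot\theta)$. That is,
\begin{equation}\label{modes}
X_0\in\g,\qquad X_\alpha+X_{-\alpha}\in\g\quad(\alpha\ne0).
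\end{equation}

\begin{proposition}\label{compact}
Let $D$ be a Reinhardt domain satisfying \eqref{position}. If $X_\alpha$
vanishes on $L$ for all $X\in\g$ and all $\alpha\ne0$, then $\Aut(D)$ is
compact.
\end{proposition}

We postpone the proof to Section 2. The idea is plain when $0\in D$: the
origin is then the only common zero of the fields in $\g$, so every
automorphism fixes it.

\begin{lemma}\label{field}
We have $k\ge1$. After a permutation of $z_1,\dots,z_k$, there is a monomial
$u=\lambda z_1z_{k+1}^{\alpha_{k+1}}\cdots z_n^{\alpha_n}$ that maps $D$ onto
the unit disc, and there is a field in $\g$ along whose flow
\begin{equation}\label{flow}
\dot u=1-u^2,\qquad \dot z_j=\gamma_ju\,z_j\quad(j=2,\dots,n),
\end{equation}
with constants $\gamma_j\in\C$.
\end{lemma}

\begin{proof}
By Proposition~\ref{compact} there are $X\in\g$ and $\alpha\ne0$ such that
some component of $X_{-\alpha}$, say the $h$-th, does not vanish identically
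on $L$. Put $w=z^\alpha$. This component is a non-zero multiple of the
monomial $z_h/w$, which therefore does not involve $z_1,\dots,z_k$. Hence $w$
is $z_h$ times a monomial in $z_{k+1},\dots,z_n$, and is holomorphic and
non-constant on $M$. By \eqref{position}, the rotation-invariant domain
$w(D)$ is a disc if $h\le k$, and an annulus with two finite positive radii
if $h>k$.

Along the flow of the complete field $X_\alpha+X_{-\alpha}$ we have
\[
\dot z_j=(a_jw+b_jw^{-1})z_j,\qquad \dot w=aw^2+b,
\]
where $a_j,b_j$ are constants, $b_h\ne0$, $a=\sum\alpha_ja_j$ and
$b=\sum\alpha_jb_j$. Solutions of the second equation that start in $w(D)$
stay there for all real times. So the field $aw^2+b$ is tangent to each
boundary circle $\{|w|=R\}$ of $w(D)$. On this circle
$\re\bigl(\bar w(aw^2+b)\bigr)=\re\bigl((aR^2+\bar b)w\bigr)$, whence
\begin{equation}\label{tangent}
aR^2+\bar b=0.
\end{equation}

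Suppose that $h>k$. Then \eqref{tangent} holds for two radii, so $a=b=0$.
Thus $w$ is constant along trajectories, and
$z_h(t)=z_h(0)\exp\bigl(t(a_hw+b_hw^{-1})\bigr)$. As $D$ is bounded, the
holomorphic function $a_hw+b_hw^{-1}$ is purely imaginary on $w(D)$, hence
constant. This contradicts $b_h\ne0$.

So $h\le k$, and we may take $h=1$. For $j\ge2$ the function $z_j/w$ has a
pole along $\{z_1=0\}$, so $b_j=0$. Hence $b=b_1\ne0$. Let $R$ be the radius
of $w(D)$ and put $u=|b|w/(bR)$. By \eqref{tangent},
$\dot u=(|b|/R)(1-u^2)$, and multiplying the field by $R/|b|$ gives
\eqref{flow}.
\end{proof}

Write $\zeta=(z_2,\dots,z_n)$. The map $z\mapsto(u,\zeta)$ is an automorphism
of $M$ that normalizes the group of rotations. It therefore takes $D$ to a
smoothly bounded Reinhardt domain $G\subset\{|u|<1\}$ with
$\overline G\subset M$. Let $\Omega=\{\zeta:(0,\zeta)\in G\}$, a non-empty
bounded open set, and put
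\[
\beta_j=-\tfrac12\re\gamma_j,\qquad
\delta_s\zeta=(s^{\beta_2}z_2,\dots,s^{\beta_n}z_n)\quad(s>0).
\]

\begin{lemma}\label{slices}
We have
\begin{equation}\label{fibre}
G=\bigl\{(u,\zeta): |u|<1,\ \zeta\in\delta_{1-|u|^2}\Omega\bigr\}.
\end{equation}
Moreover, all $\beta_j$ are positive, $(1,0)\in\partial G$, and $k=n$.
\end{lemma}

\begin{proof}
The time-$t$ map of \eqref{flow} carries the slice of $G$ over $u=0$ onto the
slice over $u=\tanh t$. In doing so it multiplies $z_j$ by
$(\cosh t)^{\gamma_j}$, a number of modulus $(1-u^2)^{\beta_j}$. Since $G$ is
Reinhardt, \eqref{fibre} follows.

Suppose that $\beta_j\le0$. The supremum of $|z_j|$ on the slice over $u$ is
then a non-decreasing function of $|u|$. Hence the compact rotation-invariant
set $\overline G$ contains a point at which $u=1$ and $z_j=\sup_G|z_j|$. Both
$\re u$ and $\re z_j$ attain their maxima over $\overline G$ at this point,
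so both their gradients are normal to $\partial G$ there. This is impossible,
as the gradients are linearly independent.

Thus all $\beta_j>0$, and the slices shrink to the origin as $u\to1$. So
$(1,0)\in\partial G\subset M$, which forces $k=n$.
\end{proof}

Since $k=n$, we have $u=\lambda z_1$, and $G$ is obtained from $D$ by
dilating $z_1$ by the factor $|\lambda|$. It remains to prove the following
statement, the only one for which $C^1$-smoothness is not enough.

\begin{proposition}\label{poly}
The domain $G$ has the form \eqref{form} with $p=n$.
\end{proposition}

\begin{proof}
The function $\re u$ is maximal on $\overline G$ at $(1,0)$, so its gradient
is the outer normal there. Let $\rho$ be a defining function of $G$, and
apply the implicit function theorem to $\rho(\sqrt{1-s},\zeta)$. We get
$\varepsilon\in(0,1)$, a polydisc $N$ centred at $0$, and a $C^\infty$
function $\psi:N\to(-\varepsilon,\varepsilon)$ such that, for $\zeta\in N$
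and $|s|<\varepsilon$, the point $(\sqrt{1-s},\zeta)$ lies in $G$ exactly
when $\psi(\zeta)<s$. Taking $s=0$ shows that $\psi\ge0$. By \eqref{fibre},
\begin{equation}\label{gauge}
\psi(\zeta)<s\iff\zeta\in\delta_s\Omega
\end{equation}
for $\zeta\in N$ and $0<s<\varepsilon$. For $0<t\le1$, the right-hand
condition is unchanged when $(\zeta,s)$ is replaced by $(\delta_t\zeta,ts)$.
Hence so is the left-hand one, and therefore
\begin{equation}\label{homog}
\psi(\delta_t\zeta)=t\psi(\zeta),\qquad 0<t\le1.
\end{equation}

Choose an integer $d$ with $d\min_j\beta_j>1$, and let $Q$ be the Taylor
polynomial of $\psi$ at $0$ of order $d$. Then
$\psi(\delta_t\zeta)-Q(\delta_t\zeta)=o(t)$ as $t\to0$, so \eqref{homog}
gives
\[
\psi(\zeta)=\lim_{t\to0}t^{-1}Q(\delta_t\zeta),\qquad\zeta\in N.
\]
Being a pointwise limit of polynomials of degree at most $d$, $\psi$ is a
polynomial in $\zeta,\bar\zeta$. Identity \eqref{homog} thus holds on all of
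$\C^{n-1}$. Passing from $(\zeta,s)$ to $(\delta_t\zeta,ts)$ with $t$ small,
we see that $\psi\ge0$ everywhere and that \eqref{gauge} holds for all
$\zeta\in\C^{n-1}$ and $s>0$. Now \eqref{fibre} reads
\[
G=\{|u|^2+\psi(\zeta)<1\}.
\]

By \eqref{gauge}, $\psi$ is rotation-invariant, so it is a real linear
combination of monomials $|z_2|^{2l_2}\cdots|z_n|^{2l_n}$. By \eqref{homog},
only those with $\sum_j2\beta_jl_j=1$ occur. In particular, at most one term
survives on the $z_j$-axis. Since $\Omega=\{\psi<1\}$ is bounded, there is
such a term, and it equals $r_j|z_j|^{2m_j}$ with $r_j>0$ and $m_j$ a
positive integer. Thus $2\beta_j=1/m_j$, and we have arrived at \eqref{form}.
\end{proof}

\section{Proof of Proposition 1.1}

As $D$ need not meet $L$, we work in the envelope $\hat D$, where we will
find a compact set invariant under $\Aut(D)$. The coordinate functions take
no new values on $\hat D$, so $\hat D$ is relatively compact in $M$. By (C),
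the set $S=\hat D\cap L$ is the projection of $\hat D$ to $L$. It is
therefore non-empty and connected, and its image $B$ under
\[
\Log z=(\log|z_{k+1}|,\dots,\log|z_n|)
\]
is a bounded convex open subset of $\R^{n-k}$.

Extend all $X\in\g$ and all $F\in\Aut(D)$ to $\hat D$. The push-forward
$F_*$ maps $\g$ onto itself, and by the identity theorem
\begin{equation}\label{push}
dF_z\bigl(X(z)\bigr)=(F_*X)\bigl(F(z)\bigr),\qquad z\in\hat D.
\end{equation}
Hence the real dimension of $\g(z)=\{X(z):X\in\g\}$ is the same at $z$ and at
$F(z)$.

The rotation fields $Y_j=iz_j\,\partial/\partial z_j$ belong to $\g$. For any
$X\in\g$, the field $X_0$ is complete by \eqref{modes}, and its flow is
$z_j\mapsto e^{c_{0j}t}z_j$. As $D$ is bounded, the $c_{0j}$ are purely
imaginary. By (B), the expansion of $X$ remains valid on $\hat D$, so the
hypothesis gives $X=X_0$ on $S$. Thus
\begin{equation}\label{span}
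X|_S\in\operatorname{span}_{\R}\{Y_{k+1}|_S,\dots,Y_n|_S\}
\qquad\text{for all }X\in\g.
\end{equation}
It follows that $\dim\g(z)=n-k$ on $S$. At a point of $\hat D\setminus S$
more than $n-k$ coordinates are non-zero and the corresponding $Y_j$ are
independent, so $\dim\g(z)>n-k$. Consequently $F(S)=S$ for every
$F\in\Aut(D)$.

If $k=n$, put $K=S=\{0\}$. If $k<n$, apply \eqref{push} to $Y_l$ and
\eqref{span} to $F_*Y_l$, for $l>k$. This yields real constants $A_{jl}$ such
that, on $S$,
\[
z_l\frac{\partial F_j}{\partial z_l}=A_{jl}F_j\quad(j,l>k),
\qquad\text{and hence}\qquad
d\log|F_j|=\sum_{l>k}A_{jl}\,d\log|z_l|.
\]
Since $S$ is connected, $\Log\circ F=A\circ\Log$ on $S$ for an affine map $A$
of $\R^{n-k}$. We have $A(B)=B$, so $A$ is invertible and fixes the centroid
$x_0$ of $B$. By convexity $x_0\in B$, and we let $K$ be the torus
$\{z\in S:\Log z=x_0\}$.

In both cases $K$ is a non-empty compact subset of $\hat D$ preserved by
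every $F\in\Aut(D)$. By (A), any sequence in $\Aut(D)$ has a subsequence
$F_\nu$ that converges in $\Aut(\hat D)$ to some $F$. The maps $F_\nu^{\pm1}$
send the relatively closed set $\hat D\setminus D$ into itself, and hence so
do their limits $F^{\pm1}$. Thus $F(D)=D$, and $F_\nu\to F$ in $\Aut(D)$. So
$\Aut(D)$ is compact. \qed

\end{document}
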